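\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}

\title{Defect groups of stably equivalent blocks and Frobenius fusion}
\author{Claude}
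\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whether Morita equivalent blocks over a $p$-adic ring have isomorphic defect groups is a long-standing open question. We show that they do, and that a stable equivalence of Morita type suffices, when one of them is the principal block of a group $H$ such that $O^p(H)$ has the $p$-fusion of a Frobenius group whose kernel is a $p$-group. The other block is arbitrary. If $H$ itself has such fusion, we show that every such equivalence has endopermutation source. The general question remains open.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ of characteristic zero, possibly ramified, whose residue field $k$ is algebraically closed of characteristic $p$. Let $G$ and $H$ be finite groups and let $b$ and $c$ be block algebras of $\cO G$ and $\cO H$. A $b$-$c$-bimodule $M$, finitely generated and projective on each side, induces a \emph{stable equivalence of Morita type} if
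\[
M\otimes_cM^*\simeq b\oplus(\text{projective}),\qquad M^*\otimes_bM\simeq c\oplus(\text{projective})
\]
as bimodules. Morita equivalences are examples, and every derived equivalence gives rise to one \cite{ri91}.

A basic problem of block theory asks whether such equivalences preserve the isomorphism type of the defect group (see \cite{nasa18} for the Morita case). Over $k$ they do not, already for group algebras of $2$-groups \cite{gmr22}. Over $\cO$ the problem contains the isomorphism problem for $p$-groups, solved by Roggenkamp and Scott \cite{rosc87} and by Weiss \cite{we88}. The closest earlier result to ours is due to Puig \cite[Theorem 8.2]{pu99}, who gave a positive answer when one of the blocks is nilpotent. Navarro and Sambale \cite{nasa18} treated Morita equivalences for metacyclic and for certain small defect groups. Linckelmann \cite{li18b} showed that the rank of the defect group modulo its focal subgroup is preserved. There are also results on self-equivalences: for abelian defect groups with a free inertial action in \cite{caro00,bokeli20}, and for normal defect groups in the work of Livesey and Marchi \cite{lima20}.

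We say that a finite group $N$ with Sylow $p$-subgroup $Q$ has \emph{Frobenius fusion} if there is a $p'$-group $E\leq\Aut(Q)$, acting freely on $Q\setminus\{1\}$, such that $\cF_Q(N)=\cF_Q(Q\rtimes E)$. We allow $E=1$. Examples are Frobenius groups whose kernel is a $p$-group, groups with cyclic Sylow $p$-subgroups, groups with abelian Sylow $2$-subgroups of rank two when $p=2$, and the groups $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$ in defining characteristic. Our main theorem is the following.

\begin{thm*}[\ref{thm:main}]
Suppose $H$ has a normal subgroup of $p$-power index with Frobenius fusion, and let $c$ be the principal block of $\cO H$. If $b$ is any block that is stably equivalent of Morita type to $c$, then $b$ and $c$ have isomorphic defect groups.
\end{thm*}

The defect groups here need not be abelian or normal, and the quotient of $p$-power order is arbitrary. When that quotient is trivial we obtain more.

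\begin{thm*}[\ref{thm:main2}]
Suppose $H$ has Frobenius fusion and let $c$ be the principal block of $\cO H$. Then every indecomposable bimodule inducing a stable equivalence of Morita type between a block $b$ and $c$ has endopermutation source. In particular, $b$ and $c$ have isomorphic fusion systems.
\end{thm*}

Both theorems have versions for non-principal blocks with normal defect group (Corollary~\ref{cor:normal}). We do not solve the problem for all blocks, and Remark~\ref{rem:limits} says where the method stops.

In using Weiss' criterion we follow Livesey and Marchi \cite{lima20}. They read off from Ext groups how an unknown bimodule behaves modulo a normal $p$-subgroup, spread this information by a connectedness argument, and then invoke Weiss' criterion. Their calculation of $\Ext^2$ uses the explicit form of the block on both sides of the bimodule, and we know nothing about $b$. We use the whole Ext algebra of the bimodule and simple connectedness of projective space. Applying Weiss' criterion to an endomorphism algebra is Puig's idea, from his proof for nilpotent blocks. The last step of the main proof uses a determinant and the classical logarithmic derivative.

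All modules are finitely generated, and a lattice is a module that is free over $\cO$. We write $\ol X=k\otimes_\cO X$, and we view bimodules as modules for a direct product. For lattices $X,Y$ over the same group, $X\sim Y$ means that they become isomorphic after adding projective summands. If a $p$-group $P$ acts on an $\cO$-algebra $A$ and $U\leq P$, then $A(U)$ is the Brauer quotient. We use freely Higman's criterion, Rosenberg's lemma, Green's indecomposability theorem, and the fact that direct summands of permutation lattices for $p$-groups are permutation lattices; see \cite{li18,th95}.

In \S\ref{sec:ext} we use Ext algebras to pass from a group with Frobenius fusion to its Sylow $p$-subgroup. In \S\ref{sec:main} we combine this with two applications of Weiss' criterion to prove the theorems.

\section{Ext algebras and varieties}\label{sec:ext}

The aim of this section is Proposition~\ref{prop:descent}, which supplies the hypothesis of Weiss' criterion in \S\ref{sec:main}. For a finite group $L$, let $H^\bullet(L)$ be $H^*(L,k)$ if $p=2$, and its even part with degrees halved if $p$ is odd. Let $V_L$ be its maximal ideal spectrum, with the action of $k^\times$ given by the grading. For a $kL$-module $Y$, let $V_L(Y)\subseteq V_L$ be the support of the algebra $\Ext^*_{kL}(Y,Y)$, on which $H^\bullet(L)$ acts centrally. We have $V_{L\times L'}=V_L\times V_{L'}$. If $U$ is elementary abelian, then $V_U$ is an affine space on which $k^\times$ acts by scalars. We call $v\in V_U$ \emph{generic} if it lies in no $V_{U'}$ with $U'<U$.

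\begin{lem}\label{lem:var}
Let $L$ be a finite group and $Y,Y'$ be $kL$-modules.
\begin{enumerate}[(i)]
\item $Y$ is projective if and only if $V_L(Y)\subseteq\{0\}$. If $V_L(Y)\cap V_L(Y')\subseteq\{0\}$, then $\Hom_k(Y,Y')$ is projective.
\item For $L'\leq L$, the variety $V_{L'}(Y)$ is the preimage of $V_L(Y)$ under the finite map $V_{L'}\to V_L$.
\item Each point of $V_L$ is the image of a generic point $v\in V_U$, for some elementary abelian $p$-subgroup $U$. The pair $(U,v)$ is unique up to $L$-conjugacy, and no non-trivial automorphism of $U$ fixes $v$.
\item If $V_L(Y)$ is the union of two closed cones meeting only in $0$, then $Y$ is the direct sum of two modules having these varieties.
\item If $Y=\ol X$ for an $\cO L$-lattice $X$, then the decomposition in (iv) lifts to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i)--(iv) see \cite[Chapter 5]{be91}. Part (ii) is due to Avrunin and Scott, (iii) to Quillen and (iv) to Carlson.

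For (v), write $Y=Y_1\oplus Y_2$ and let $\pi$ generate $J(\cO)$. Suppose the projection $\ol\epsilon$ onto $Y_1$ has been lifted to an idempotent endomorphism $\epsilon$ of $X/\pi^nX$. The obstruction $\partial(\epsilon)\in\Ext^1_{kL}(Y,Y)$ to lifting it modulo $\pi^{n+1}$ satisfies
\[
\partial(\epsilon)=\partial(\epsilon^2)=\ol\epsilon\,\partial(\epsilon)+\partial(\epsilon)\,\ol\epsilon.
\]
So it lies in $\Ext^1_{kL}(Y_1,Y_2)\oplus\Ext^1_{kL}(Y_2,Y_1)$, which is zero by (i). Hence $\epsilon$ lifts to an endomorphism, and then to an idempotent. Now pass to the limit.
\end{proof}

The next lemma is a form of the uniqueness of Brauer subpairs, due to Brou\'e and Puig \cite{brpu80}. We recall the proof, since our algebras will not be blocks.

\begin{lem}\label{lem:oneblock}
Let a $p$-group $P$ act on an $\cO$-algebra $A$ with a finite $P$-stable basis. If $A^P$ is local and $A(P)\neq0$, then $A(U)$ has exactly one block for every $U\leq P$.
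\end{lem}

\begin{proof}
We use induction on $|P:U|$, the case $U=P$ being clear. Let $U<P$ and $T=N_P(U)$. The $T$-orbit sums of blocks of $A(U)$ map to orthogonal central idempotents of $A(T)$ with sum $1$, and non-trivial orbit sums map to $0$. So some $T$-stable block $e$ of $A(U)$ maps to $1$.

For $U<T'\leq T$, the image of $e$ in $A(T')$ is then a non-zero central idempotent, and so equals $1$ by induction. As $A(U)$ has a $T$-stable basis, it follows that $1-e\in\Tr_U^T(A(U))$. This set is the image of $\Tr_U^P(A^U)$, which lies in $J(A^P)$ because $A(P)\neq0$. Thus $1-e$ is nilpotent, and $e=1$.
\end{proof}

We work under the following hypotheses until the end of the section.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item $N$ has Frobenius fusion, $Q$ and $E$ are as in the definition, and $c_0$ is the principal block of $\cO N$.
\item $S$ is a non-trivial $p$-group and $X$ is an $\cO(S\times N)$-lattice. Both $X\da_S$ and $X\da_N$ are projective, and $X\da_N$ lies in $c_0$.
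\item $A=\End_{\cO N}(X)$ is a permutation $\cO S$-lattice, and $A(U)$ has exactly one block for every $U\leq S$.
\end{enumerate}
\end{assumption}

Every element of $E$ is induced by an element of $N_N(Q)$. Hence $E$ preserves $V_{S\times Q}(Y)$ for any $k(S\times N)$-module $Y$.

\begin{lem}\label{lem:frob}
\begin{enumerate}[(i)]
\item The fibres of $V_Q\to V_N$ are the $E$-orbits, and $E$ acts freely on $V_Q\setminus\{0\}$.
\item As $\cO(Q\times Q)$-lattices, $c_0\sim\cO(Q\rtimes E)$.
\end{enumerate}
\end{lem}

\begin{proof}
We shall use that $C_{Q\rtimes E}(U)=C_Q(U)$ whenever $1\neq U\leq Q$.
\begin{enumerate}[(i)]
\item The first claim holds because $H^\bullet(N)=H^\bullet(Q)^E$, by the stable element theorem. Suppose $e\in E$ fixes a non-zero point, represented by $(U,v)$ as in Lemma~\ref{lem:var}(iii). Then some element of the coset $Qe$ normalises $U$ and fixes $v$. It therefore centralises $U\neq1$, and so $e=1$.

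\item Both sides are permutation lattices. Their point stabilisers have the form $\{(\phi(u),u)\mid u\in U\}$, with $\phi:U\to Q$ a morphism in $\cF_Q(N)$. It is enough to show that the Brauer quotients at such a subgroup have equal dimension when $U\neq1$. Translating by a group element that induces $\phi$, we may take $\phi$ to be the inclusion.

The right side then gives $|C_Q(U)|$. By Brauer's third main theorem, the left side gives the dimension of the principal block of $kC_N(U)$. All morphisms in $\cF_Q(N)$ extend to $Q$, so $U$ is fully centralised. Therefore $C_N(U)$ has Sylow $p$-subgroup $C_Q(U)$ and the same fusion system as $C_{Q\rtimes E}(U)=C_Q(U)$. By Frobenius' theorem $C_N(U)$ is $p$-nilpotent, and its principal block is isomorphic to $kC_Q(U)$.\qedhere
\end{enumerate}
\end{proof}

For $U\leq S$ put $\cV_U=V_{U\times Q}(\ol X)\subseteq V_U\times V_Q$. By Assumption~\ref{ass}(ii) and Lemma~\ref{lem:var}(i),(ii), both coordinates of a non-zero point of $\cV_U$ are non-zero.

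\begin{lem}\label{lem:fibre}
Let $U\leq S$ be elementary abelian. The projection $\cV_U\to V_U$ is finite, and its fibre over each non-zero point is a regular $E$-orbit.
\end{lem}

\begin{proof}
Since $\ol X\da_Q$ is projective, $\Ext^*_{k(U\times Q)}(\ol X,\ol X)\simeq H^*(U,\End_{kQ}(\ol X))$. This is finitely generated over $H^\bullet(U)$, so the projection is finite.

Let $0\neq v\in V_U$. By Lemma~\ref{lem:var}(ii) we may shrink $U$ so that $v$ is generic. By the same lemma and Lemma~\ref{lem:frob}(i), it suffices to show that exactly one point of $V_{U\times N}(\ol X)$ lies over $v$. As $X\da_N$ is projective, we have an isomorphism of algebras
\[
\mathcal E:=\Ext^*_{k(U\times N)}(\ol X,\ol X)\simeq H^*(U,\ol A).
\]
Choose a homogeneous $\sigma\in H^\bullet(U)$ that restricts to zero on all proper subgroups and has $\sigma(v)\neq0$. A product of linear forms, one for each maximal subgroup, will do. A non-trivial orbit of basis elements of $\ol A$ contributes to $\mathcal E$ the cohomology of a proper subgroup, which $\sigma$ annihilates. So the algebra map $H^*(U,k)\otimes_k\ol A^U\to\mathcal E$ induces an isomorphism
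\[
H^*(U,k)[\sigma^{-1}]\otimes_kA(U)\simeq\mathcal E[\sigma^{-1}].
\]
Let $\mathfrak m\subset H^\bullet(U)$ be the maximal ideal of $v$. Then $\mathcal E/\mathfrak m\mathcal E\simeq F\otimes_kA(U)$, where $F=H^*(U,k)/\mathfrak mH^*(U,k)$ is a finite-dimensional local algebra with residue field $k$. By Assumption~\ref{ass}(iii), this algebra is non-zero and has no central idempotents other than $0$ and $1$. The image of $H^\bullet(U\times N)$ in it is central, and hence local. By Nakayama's lemma, the maximal ideals of this image correspond to the points of $V_{U\times N}(\ol X)$ over $v$.
\end{proof}

\begin{lem}\label{lem:sheets}
There is a closed cone $\cV^1\subseteq\cV_S$ whose translates $\cV^e=e\cV^1$, for $e\in E$, cover $\cV_S$ and meet pairwise only in $0$.
\end{lem}

\begin{proof}
Fix $Z\leq Z(S)$ of order $p$, and let $U$ range over the elementary abelian subgroups of $S$ containing $Z$. Write $\PP\cV_U$ for the projective variety of the cone $\cV_U$.

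As $k^\times$ acts freely on $V_U\setminus\{0\}$, Lemma~\ref{lem:fibre} shows that $\PP\cV_U\to\PP V_U$ is finite and that its fibres are regular $E$-orbits. Hence $\PP\cV_U\to\PP\cV_U/E$ is an \'etale Galois cover. The map $\PP\cV_U/E\to\PP V_U$ is finite and bijective, and so is a universal homeomorphism. Such a map does not change the \'etale fundamental group, and projective space is simply connected \cite[IX.4.10, XI.1.1]{sga1}. The cover is therefore trivial. Thus $\PP\cV_U$ has $|E|$ connected components, each mapping bijectively onto $\PP V_U$.

Fix a point $\omega$ of the regular $E$-orbit $\PP\cV_Z$. Let $\cV_U^e$ be the cone over the component of $\PP\cV_U$ that contains $e\omega$. For $Z\leq U'\leq U$ we have $\cV_{U'}^e=\cV_U^e\cap\cV_{U'}$. Since $Z$ is central, conjugation by $s\in S$ takes $\cV_U^e$ to $\cV_{{}^sU}^e$.

Let $\cV^e$ be the union of the images of all the $\cV_U^e$ in $\cV_S$. This is a closed cone and $\cV^e=e\cV^1$. By Lemma~\ref{lem:var}(ii),(iii), these cones cover $\cV_S$. Suppose that non-zero points $(v_1,w)\in\cV_{U_1}^e$ and $(v_2,w)\in\cV_{U_2}^{e'}$ have the same image. By Lemma~\ref{lem:var}(iii), after conjugating $U_2$ in $S$ we have $v_1=v_2\in V_{U_1\cap U_2}$. Then $(v_1,w)$ lies in both $\cV_{U_1\cap U_2}^e$ and $\cV_{U_1\cap U_2}^{e'}$, so $e=e'$.
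\end{proof}

By the \emph{multiplicities} of a projective lattice we mean the multiplicities of its indecomposable summands.

\begin{prop}\label{prop:descent}
\begin{enumerate}[(i)]
\item $\End_{\cO Q}(X)$ is a permutation $\cO S$-lattice.
\item If some multiplicity of $X\da_N$ is prime to $p$, then $\rk(X)/|Q|$ is prime to $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cV'=\bigcup_{e\neq1}\cV^e$. By Lemmas~\ref{lem:sheets} and~\ref{lem:var}(v), $X\da_{S\times Q}=X_1\oplus X'$, where $\ol X_1$ has variety $\cV^1$ and $\ol{X'}$ has variety contained in $\cV'\cup\{0\}$. Let $Y=c_0\otimes_{\cO Q}X_1$, an $\cO(S\times N)$-lattice. As $X_1\da_S$ is projective, Lemma~\ref{lem:frob}(ii) gives
\begin{equation}\label{eq:res}
Y\da_{S\times Q}\sim\bigoplus_{e\in E}{}^eX_1.
\end{equation}

We claim that $Y\sim X$. Let $\mu:Y\to X$ be multiplication. Add a projective summand to $Y$ to make $\mu$ surjective, and let $C$ be the kernel. By Lemma~\ref{lem:var}(i),(iv), the stable category of $k(S\times Q)$-modules with variety in $\cV_S$ is the direct product of the subcategories belonging to $\cV^1$ and to $\cV'$. The first component of $\ol X$ is $\ol X_1$, and by (\ref{eq:res}) so is that of $\ol Y$. The composite of $x\mapsto1\otimes x$ with $\mu$ is the inclusion $X_1\to X$. So the first component of $\ol\mu$ is a split epimorphism between isomorphic objects, and hence an isomorphism.

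It follows that $V_{S\times Q}(\ol C)$ lies in $\cV_S$ and has no non-zero point in $\cV^1$. It is also $E$-stable, so it has no non-zero point at all. Since $S\times Q$ is a Sylow $p$-subgroup of $S\times N$, the lattice $C$ is projective. This proves the claim.
\begin{enumerate}[(i)]
\item We have ${}^e(X\da_{S\times Q})\simeq X\da_{S\times Q}$ for all $e\in E$. By the claim, (\ref{eq:res}) and Frobenius reciprocity, as $\cO S$-lattices,
\[
\End_{\cO Q}(X)\sim\Hom_{\cO Q}(X_1,X)^{\oplus|E|}\simeq\Hom_{\cO N}(Y,X)^{\oplus|E|}\sim A^{\oplus|E|}.
\]
The last term is a permutation lattice by Assumption~\ref{ass}(iii).

\item Let $r_1=\rk(X_1)/|Q|$. A projective $\cO(S\times N)$-lattice has all its multiplicities over $N$ divisible by $p$. So for each simple $c_0$-module $T$,
\[
\dim\Hom_{kN}(\ol X,T)\equiv\dim\Hom_{kN}(\ol Y,T)=r_1\dim T\pmod p.
\]
The numbers on the left are the multiplicities of $X\da_N$, so $p\nmid r_1$. Finally, (\ref{eq:res}) and the claim give $\rk(X)/|Q|\equiv|E|r_1\pmod p$.\qedhere
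\end{enumerate}
\end{proof}

\section{Weiss' criterion and defect groups}\label{sec:main}

We need Weiss' criterion \cite[Theorem 2]{we88} in the generality of \cite[Theorem 1.2]{mcsyza20}.

\begin{prop}\label{prop:weiss}
Let $L$ be a finite $p$-group, $L_0\lhd L$ and $Y$ an $\cO L$-lattice. If $Y\da_{L_0}$ is free and $Y^{L_0}$ is a permutation $\cO(L/L_0)$-lattice, then $Y$ is a permutation $\cO L$-lattice.
\end{prop}

Recall that a lattice $Y$ for a $p$-group $L$ is an endopermutation lattice if $\End_\cO(Y)$ is a permutation lattice. This property passes to restrictions and direct summands, and hence to sources of indecomposable summands. The indecomposable summands of such a $Y$ with vertex $L$ are all isomorphic and have rank prime to $p$; see \cite{da78} or \cite[\S28]{th95}.

\begin{cor}\label{cor:endo}
Under Assumption~\ref{ass}, $X\da_{S\times Q}$ is an endopermutation lattice.
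\end{cor}

\begin{proof}
The lattice $\End_\cO(X)$ is free over $Q$. Its $Q$-fixed points form a permutation $\cO S$-lattice by Proposition~\ref{prop:descent}(i). Apply Proposition~\ref{prop:weiss}.
\end{proof}

One more ingredient is needed, a splitting criterion in characteristic $p$.

\begin{lem}\label{lem:split}
Let $Z$ be an abelian normal $p$-subgroup of a finite group $L$. If some $kL$-module is free over $kZ$ of rank prime to $p$, then $Z$ has a complement in $L$.
\end{lem}

\begin{proof}
Let $W$ be the ring of Witt vectors of $k$. Consider the $W$-linear derivation $d:WZ\to WZ\otimes_\ZZ Z$ given by $d(z)=z\otimes z$. Let $\res:WZ\otimes_\ZZ Z\to W\otimes_\ZZ Z$ take the coefficient of $1\in Z$ in the first factor. Then $\res\circ\,d=0$.

The map $u\mapsto\res(u^{-1}du)$ is an $\Aut(Z)$-equivariant homomorphism $(WZ)^\times\to W\otimes_\ZZ Z$, and it sends $z\in Z$ to $1\otimes z$. For $u=1+px$ with $x\in WZ$, we have the finite sum
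\[
u^{-1}du=\sum_{n\geq1}(-1)^{n-1}\frac{p^n}{n}\,d(x^n),
\]
whose coefficients lie in $\ZZ_p$. So the homomorphism is trivial on $1+pWZ$, and factors through $(kZ)^\times$. Since $\ZZ/|Z|\ZZ$ is self-injective, there is an additive map $W/|Z|W\to\ZZ/|Z|\ZZ$ sending $1$ to $1$. Composing with it gives an $\Aut(Z)$-equivariant homomorphism $\delta:(kZ)^\times\to Z$ that is the identity on $Z$.

Choose a $kZ$-basis of the given module, of size $m$ say. Each $y\in L$ acts semilinearly, with a matrix $\rho(y)$, and $\rho(yy')=\rho(y)\,{}^y\rho(y')$. Hence $f=\delta\circ\det\circ\rho$ is a crossed homomorphism $L\to Z$. On $Z$ it is the bijection $z\mapsto z^m$. Therefore $\{y\in L\mid f(y)=1\}$ is a complement to $Z$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Suppose $H$ has a normal subgroup $N$ of $p$-power index with Frobenius fusion, and let $c$ be the principal block of $\cO H$. If $b$ is any block that is stably equivalent of Morita type to $c$, then $b$ and $c$ have isomorphic defect groups.
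\end{thm}

\begin{proof}
Let $M$ induce the equivalence. Let $P$ be a defect group of $b$ and $D$ a Sylow $p$-subgroup of $H$, and put $Q=D\cap N$ and $R=H/N$. The equivalence preserves the cokernel of the Cartan matrix, whose exponent is the order of a defect group. So $|P|=|D|$, and we may assume $P\neq1$.

\medskip
\emph{We first choose a summand of $M$.} Let $i\in b^P$ be a source idempotent. Then $\rk(ibi)/|P|$ is prime to $p$; see \cite[\S44]{th95}. We have $\rk(ibi)=\sum_T\dim(iT)\dim(iP_T)$, where $T$ runs over the simple $b$-modules and $P_T$ is the projective cover of $T$ over $k$. Each $\dim(iP_T)$ is divisible by $|P|$, so $p\nmid\dim(iT)$ for some $T$.

Now $iM\otimes_c(M^*\otimes_bT)$ is the direct sum of $iT$ and a free $kP$-module, so its dimension is prime to $p$. Hence some multiplicity of $iM\da_H$ is prime to $p$. Choose an indecomposable summand $X$ of the $\cO(P\times H)$-lattice $iM$ with the same property. It is projective over $P$ and over $H$.

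By Green's theorem, $X$ is not relatively $(P'\times H)$-projective for any $P'<P$, since otherwise all multiplicities of $X\da_H$ would be divisible by $p$. Moreover, $\End_{\cO H}(X)$ is a permutation $\cO P$-lattice, being a summand of $\End_{\cO H}(M)\simeq M\otimes_cM^*\sim b$.

\medskip
\emph{Next we construct a homomorphism $P\to R$.} The $\cO(P\times R)$-lattice $B=\End_{\cO N}(X)$ is free over $R$, and $B^R=\End_{\cO H}(X)$. By Proposition~\ref{prop:weiss}, $B$ is a permutation lattice. Its point stabilisers meet $R$ trivially, and $B^{P\times R}$ is local. So Rosenberg's lemma gives $1\in\Tr_L^{P\times R}(B^L)$ for some $L$ with $L\cap R=1$.

Thus $X$ is relatively $\Gamma$-projective, where $\Gamma$ is the preimage of $L$ in $P\times H$. By the previous paragraph $L$ projects onto $P$, and so it is the graph of a homomorphism $\psi:P\to R$. That is,
\[
\Gamma=\{(x,h)\in P\times H\mid\psi(x)=hN\},\qquad\Gamma/N\simeq P.
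\]
By Green's theorem, $X\simeq X_0\ua_\Gamma^{P\times H}$ for an indecomposable summand $X_0$ of $X\da_\Gamma$. Put $S=\ker\psi$, so that $|S|\geq|P|/|R|=|Q|$. If $S=1$, then $Q=1$ and $P\simeq R\simeq D$. From now on let $S\neq1$.

The $P$-algebra $A=\End_{\cO N}(X_0)$ is a summand of $B\da_L$, and so has a $P$-stable basis. The ring $A^P=\End_{\cO\Gamma}(X_0)$ is local. Also $A(P)\neq0$, as otherwise $X$ would be relatively $(P'\times H)$-projective for some $P'<P$. By Lemma~\ref{lem:oneblock}, $X_0\da_{S\times N}$ satisfies Assumption~\ref{ass}.

Since $X\da_H\simeq X_0\da_N\ua^H$, some multiplicity of $X_0\da_N$ is prime to $p$. Put $K=S\times Q$. Corollary~\ref{cor:endo} and Proposition~\ref{prop:descent}(ii) now show that
\begin{equation}\label{eq:key}
X_0\da_K\text{ is an endopermutation lattice,}\qquad p\nmid\rk(X_0)/|Q|.
\end{equation}

\medskip
\emph{We now identify $S$ with $Q$.} Let $\Gamma_0=\Gamma\cap(P\times D)$. This group projects onto $P$ with kernel $Q$, and $K\lhd\Gamma_0$. Each indecomposable summand of $X_0\da_K$ has the form $V\ua_\Delta^K$, where $\Delta$ is a vertex and $V$ is an endopermutation source. As $p\nmid\rk(V)$ and $X_0$ is free over both $S$ and $Q$, we have $\Delta\cap S=\Delta\cap Q=1$. In particular $|\Delta|\leq|S|$. By (\ref{eq:key}), $V$ is the only indecomposable summand of $X_0\da_\Delta$ with vertex $\Delta$, up to isomorphism.

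Let $m_\Delta$ be the multiplicity of $V\ua_\Delta^K$ in $X_0\da_K$. The summands with vertex $\Delta$ contribute $m_\Delta\rk(V)|S|/|\Delta|$ to $\rk(X_0)/|Q|$. The $p$-group $\Gamma_0$ permutes the $K$-classes of vertices and preserves these contributions. So, by (\ref{eq:key}), we can fix $\Delta$ such that
\[
\Gamma_0=KN_{\Gamma_0}(\Delta),\qquad|\Delta|=|S|,\qquad p\nmid m_\Delta.
\]
Then $\Delta$ is the graph of an injective homomorphism $S\to Q$, which is bijective because $|S|\geq|Q|$. Consequently $N_K(\Delta)=\Delta\times Z(Q)$.

\medskip
\emph{Finally we extend this identification to $P$.} Let $\End_k(Y)$ be the simple quotient of $\End_{\cO\Delta}(X_0)$ that corresponds to $V$. By the uniqueness of $V$, the $p$-group $\Lambda=N_{\Gamma_0}(\Delta)/\Delta$ acts on $\End_k(Y)$. For any $p$-group the groups $H^1(-,k^\times)$ and $H^2(-,k^\times)$ vanish. So this action lifts uniquely to $Y$, and on $Z(Q)$ the lift is the action given by the natural map $Z(Q)\to\End_{\cO\Delta}(X_0)^\times$.

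By the Mackey formula,
\[
X_0\da_{\Delta\times Z(Q)}\simeq(V\otimes_\cO\cO Z(Q))^{\oplus m_\Delta}\oplus X'',
\]
where no summand of $X''\da_\Delta$ has vertex $\Delta$. Hence $Y$ is free of rank $m_\Delta$ over $kZ(Q)$. By Lemma~\ref{lem:split}, $Z(Q)$ has a complement $\widetilde\Delta/\Delta$ in $\Lambda$.

We have $\widetilde\Delta\cap K=\Delta$ and $\widetilde\Delta K=\Gamma_0$, so $|\widetilde\Delta|=|P|=|D|$. The intersections of $\Gamma_0$ with $P\times1$ and with $1\times D$ both lie in $K$, and $\Delta$ meets both trivially. So the projections of $\widetilde\Delta$ to $P$ and to $D$ are injective, and $P\simeq\widetilde\Delta\simeq D$.
\end{proof}

\begin{thm}\label{thm:main2}
Suppose $H$ has Frobenius fusion and let $c$ be the principal block of $\cO H$. Then every indecomposable bimodule $M$ inducing a stable equivalence of Morita type between a block $b$ and $c$ has endopermutation source. In particular, $b$ and $c$ have isomorphic fusion systems.
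\end{thm}

\begin{proof}
Let $P$ be a defect group of $b$ and $Q$ a Sylow $p$-subgroup of $H$. Then $M$ is relatively $(P\times H)$-projective. Choose $S\leq P$ minimal such that $M$ is relatively $(S\times H)$-projective. If $S=1$, then $M$ is projective and there is nothing to prove. Otherwise, choose an indecomposable summand $X$ of $M\da_{S\times H}$ such that $M$ is a summand of $X\ua^{G\times H}$. Then $M$ and $X$ have a common vertex and source.

As before, $A=\End_{\cO H}(X)$ is a permutation $\cO S$-lattice and $A^S$ is local. The minimality of $S$ gives $A(S)\neq0$. By Lemma~\ref{lem:oneblock}, Assumption~\ref{ass} holds with $N=H$. So $X\da_{S\times Q}$ is an endopermutation lattice, by Corollary~\ref{cor:endo}. Since $S\times Q$ is a Sylow $p$-subgroup of $S\times H$, the sources of $X$ are endopermutation lattices.

The last claim follows from Puig's theorem that a stable equivalence of Morita type with endopermutation source induces an isomorphism of defect groups that identifies the fusion systems; see \cite[7.6]{pu99} or \cite[Theorem 9.11.2]{li18}.
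\end{proof}

\begin{cor}\label{cor:normal}
Let $c$ be a block with normal defect group $D$ and inertial quotient $E$, regarded as a subgroup of $\Aut(D)$. Let $M$ be an indecomposable bimodule inducing a stable equivalence of Morita type between a block $b$ and $c$.
\begin{enumerate}[(i)]
\item If $E$ acts freely on $[D,E]\setminus\{1\}$, then the defect groups of $b$ are isomorphic to $D$.
\item If $E$ acts freely on $D\setminus\{1\}$, then $M$ has endopermutation source.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem A]{ku85} and \cite[Theorem 6.14.1]{li18}, a source algebra of $c$ is a twisted group algebra $\cO_\alpha(D\rtimes E)$, with $\alpha\in H^2(E,k^\times)$. In both cases $E$ is trivial or a Frobenius complement. Its Sylow subgroups are then cyclic or generalised quaternion, so $\alpha$ is trivial.

Source algebra equivalences preserve defect groups and the property of having endopermutation source. We may therefore assume that $c=\cO(D\rtimes E)$, which is a principal block. Part (i) is Theorem~\ref{thm:main} with $N=[D,E]\rtimes E$, and part (ii) is Theorem~\ref{thm:main2}.
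\end{proof}

\begin{rem}\label{rem:limits}
\normalfont
The conclusion of Theorem~\ref{thm:main2} fails under the hypotheses of Theorem~\ref{thm:main}. For $p=2$, the principal blocks of $C_2\times A_4$ and $C_2\times A_5$ are derived equivalent, because those of $A_4$ and $A_5$ are. A stable equivalence between them with endopermutation source would induce a Morita equivalence over $k$ between the blocks of the centralisers of the central involutions \cite[7.7.4]{pu99}. These are the two blocks themselves, and their Cartan matrices differ.

The free action of $E$ is essential to our argument. If some non-trivial element of $E$ has a non-trivial fixed point on $Q$, the cones of Lemma~\ref{lem:sheets} can meet away from $0$, and the summand $X_1$ of Proposition~\ref{prop:descent} need not exist. We do not know how to treat that case, even when $c$ has a normal defect group.
\end{rem}

\end{document}
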